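\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\CB}{\textnormal{CB}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\subjclass[2020]{Primary 20F16; Secondary 20E15, 13E10, 54G12}
\title{The space of subgroups of a metabelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgroups of a finitely generated metabelian group form a compact metrizable space. We determine its perfect kernel. We compute the Cantor-Bendixson rank of every other point up to an explicitly bounded finite error, which vanishes if the derived subgroup is torsion. For instance, for the free metabelian group on $k\ge2$ generators the whole space has rank $\omega^{k+1}$. The ranks of these spaces are exactly the nonzero ordinals less than $\omega^\omega$.
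\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a finitely generated group with an abelian normal subgroup $M$ such that $Q=G/M$ is abelian. Conjugation makes $M$ a finitely generated $\Z Q$-module. The set $\Sub(G)$ of all subgroups of $G$ is closed in $2^G$, and is therefore compact and metrizable. Removing isolated points transfinitely leaves its \emph{perfect kernel}, which consists of the points having no countable neighbourhood. Any other subgroup $H$ is isolated in the $\alpha$-th derived set for a unique ordinal $\alpha=\CB(H)$, its Cantor-Bendixson rank. The rank of the space, $\CB(\Sub(G))$, is the supremum of the ordinals $\CB(H)+1$.

The perfect kernel and the rank were determined for abelian groups by Cornulier, Guyot and Pitsch \cite{CGP}, and for the lamplighter groups $(\Z/p\Z)^n\wr\Z$ by Bowen, Grigorchuk and Kravchenko \cite{BGK}. The rank is finite in the first case and is $\omega$ in the second. We treat the same problem for an arbitrary finitely generated metabelian group.

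To a subgroup $H$ we attach its image $P$ in $Q$ and the $\Z P$-module $N=H\cap M$. A module is \emph{minimax} if it has a finitely generated submodule with artinian quotient. Say that $P$ is \emph{ample} if $M$ is minimax over $\Z P$; this can be read off the minimal primes of $M$ (Lemma \ref{ample}). In this case the $\Z P$-module $M/N$ has a reduced length
$$\ell'(M/N)=\dots+\omega^2\cdot\ell_3(M/N)+\omega\cdot\ell_2(M/N)+\ell_1(M/N),$$
where $\ell_j$ counts, with multiplicities, the associated primes of dimension $j$. Certain submodules of $M$ are \emph{critical} (Section \ref{sec:crit}). Roughly, this means that the square of an infinite artinian module can be used to deform them; it never happens if $M$ is finitely generated over $\Z P$. Finally, we define three nonnegative integers $\lambda(N)$, $\rho(H)$, $\eps(H)$ by algebraic formulas (Sections \ref{sec:crit} and \ref{sec:point}). The last one is zero whenever $M$ is a torsion group.

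\begin{thm}\label{main}
A subgroup $H$ of $G$ lies outside the perfect kernel if and only if $P$ is ample and $N$ is not critical. In this case
$$\CB(H)=\ell'(M/N)+\lambda(N)+\rho(H)+n,\qquad\text{with }0\le n\le\eps(H).$$
\end{thm}

For a prime ideal $\pp$ of $\Z Q$, let $\delta_P(\pp)$ be the degree of the fraction field of $\Z Q/\pp$ over the subfield generated by $P$.

\begin{thm}\label{space}
The rank of $\Sub(G)$ is finite if and only if $M$ is a minimax abelian group. Otherwise, if $d$ is the Krull dimension of the $\Z Q$-module $M$, then
$$\omega^{d-1}\le\CB(\Sub(G))\le\omega^d.$$
The right-hand inequality is an equality if and only if $\delta_P(\pp)$ is unbounded, when $P$ ranges over ample subgroups and $\pp$ over the $d$-dimensional primes in the support of $M$. This holds if one of these primes contains a prime number.
\end{thm}

\begin{cor}\label{examples}
The rank of $\Sub(G)$ is $\omega^{k+1}$ if $G$ is $\Z\wr\Z^k$ ($k\ge1$), or the free metabelian group on $k\ge2$ generators, or Baumslag's finitely presented group \cite{Bau}
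$$\Z[x_i^{\pm1},(1+x_i)^{-1}:1\le i\le k]\rtimes\Z^{2k}\qquad(k\ge1).$$
In the first two cases, the perfect kernel consists of the subgroups whose image in $\Z^k$ has infinite index.
\end{cor}

These examples suggest that an infinite rank is always a power of $\omega$. This is not so: in characteristic zero the degrees $\delta_P(\pp)$ can remain bounded.

\begin{thm}\label{spectrum}
An ordinal $\alpha$ is the rank of the space of subgroups of a finitely generated metabelian group if and only if $1\le\alpha<\omega^\omega$.
\end{thm}

The subgroups close to $H$ with the same image $P$ correspond to $\Z P$-submodules of $M$. These are studied in Sections \ref{sec:narrow} and \ref{sec:crit}. When $M$ is finitely generated over $\Z P$, their rank is given by a theorem of Cornulier \cite{Cor09}, which we use. For the passage to minimax modules, we adapt the critical primes, the weight and the semicontinuity arguments of \cite{CGP}, where the ring is $\Z$. However, $H$ can also be approached by subgroups with a larger image, and then the ring changes. This is controlled in Section \ref{sec:ample}. Theorem \ref{main} is proved in Section \ref{sec:point}, and the other results in Section \ref{sec:space}. We do not determine the integer $n$ in general; see Section \ref{sec:comments}.

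\begin{rem}
The smaller space of \emph{normal} subgroups of $G$ is countable, and its Cantor-Bendixson analysis is carried out in \cite{Cor11}. For recent work on the space of all subgroups of various non-solvable groups, see \cite{AG,CGLS,CGL}. The last of these papers proves that its rank is at least $\omega$ for Thompson's group $F$.
\end{rem}


\section{Narrow modules}\label{sec:narrow}

In this section and the next, $R$ is a finitely generated commutative ring. Its simple modules are finite. For a prime ideal $\qq$, let $\kappa(\qq)$ be the fraction field of $R/\qq$. The dimension of $\qq$ is the Krull dimension of $R/\qq$; it equals the transcendence degree of $\kappa(\qq)$, plus one in characteristic zero. The dimension of a module is the supremum of the dimensions of its associated primes. We write $\Lambda(W)$ for the sum of the finite length submodules of $W$, and $\Sub_R(W)$ for the space of its submodules.

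A \emph{lattice} in $W$ is a finitely generated submodule $L$ such that $W/L$ is artinian. Any two lattices are commensurable. Let $W$ be minimax; it is then countable. For $\qq$ non-maximal, let $\ell_\qq(W)$ be the length of the $R_\qq$-module $\Lambda(W_\qq)$. It is nonzero exactly when $\qq$ is associated to $W$. For $j\ge1$, let $\ell_j(W)$ be the sum of the $\ell_\qq(W)$ over primes of dimension $j$. Set
$$\ell''(W)=\sum_{j\ge2}\omega^{j-1}\cdot\ell_j(W),\qquad \ell'(W)=\ell''(W)+\ell_1(W),$$
the sum being written with decreasing exponents. These invariants are the same for $W$ and for a lattice $L$, because $W_\qq=L_\qq$.

\begin{prop}[Cornulier]\label{length}
Let $W$ be a minimax module.
\begin{itemize}
\item[(a)] If $j\ge1$ and $K\subset W$ has dimension $\le j$, then $\ell_j(W)=\ell_j(K)+\ell_j(W/K)$.
\item[(b)] If $W$ is finitely generated, the Cantor-Bendixson rank of $\{0\}$ in $\Sub_R(W)$ is $\ell'(W)$.
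\end{itemize}
\end{prop}

These are Lemma 7 and Theorem 12 of \cite{Cor09}, the former being applied to a lattice. It follows from (a) that $\ell'(W/K)\le\ell'(W)$, with equality if and only if $\dim K\le0$. Likewise $\ell''(W/K)\le\ell''(W)$, with equality if and only if $\dim K\le1$.

Say that $W$ is \emph{narrow} if it is minimax and $IW$ is finitely generated for some ideal $I$ with $\dim R/I\le1$. This class is stable under subquotients and extensions. If $N\subset W$, let $\bar N$ and $N^+$ be the largest submodules containing $N$ such that
$$\dim(\bar N/N)\le0,\qquad\dim(N^+/N)\le1.$$
Then $\bar N/N$ is artinian. Moreover $W/N^+$ is finitely generated, since multiplication by generators of $I$ maps $W$ to a power of $IW$ with kernel of dimension $\le1$.

Let $\hat R$ be the product of the completions $\hat R_\mm$ at maximal ideals. If $D$ is artinian, then $D^\vee=\textnormal{Hom}(D,\Q/\Z)$ is a finitely generated $\hat R$-module, supported on finitely many factors. Taking annihilators gives a bijection between submodules of $D$ and $\hat R$-submodules of $D^\vee$ (Matlis duality \cite{Mat}). Call \emph{branch} a prime ideal $b$ of some $\hat R_\mm$ with $\dim\hat R_\mm/b=1$, and let $\kappa(b)$ be its residue field. If $W$ is narrow with lattice $L$, define
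$$T_b(W)=((W/L)^\vee)_b.$$
Finite modules vanish at $b$, so this does not depend on $L$. Intersecting and projecting lattices, we see that $T_b$ is an exact contravariant functor. By narrowness, $(W/L)^\vee$ has dimension $\le1$. So $T_b(W)$ has finite length, and is zero for all but finitely many $b$. The integer
$$\tau(W)=\sum_b\textnormal{length}\,T_b(W)$$
is additive in short exact sequences, and vanishes if and only if $W$ is finitely generated.

For $X\subset W$, write $X^\perp_b=T_b(W/X)\subset T_b(W)$. This operation exchanges sums and intersections. Write $X\preceq_bY$ if $Y_b^\perp\subset X_b^\perp$. Write $X\preceq Y$ if this holds for all $b$, that is, if $X/(X\cap Y)$ is finitely generated. Write $X\sim Y$ if $X\preceq Y\preceq X$.

\begin{lem}\label{tau}
Let $W$ be narrow with lattice $L$. Every family of submodules $E_b\subset T_b(W)$ has the form $(X_b^\perp)$ for some $X\supset L$. Moreover, $\tau(W)$ is the largest number of infinitely generated factors in a finite series of submodules of $W$.
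\end{lem}
\begin{proof}
Let $X/L$ be the annihilator of the inverse image of $\prod E_b$ in $(W/L)^\vee$. As distinct branches are incomparable, this inverse image localizes to $E_b$ at each $b$. The construction is monotone, so a maximal chain of families yields a series with $\tau(W)$ infinitely generated factors. By additivity, no series has more.
\end{proof}

\begin{lem}\label{rf}
If $W$ is narrow and $\Lambda(W)$ is finite, then the submodules of finite index in $W$ have zero intersection.
\end{lem}
\begin{proof}
Write $F=\Lambda(W)$, take $I$ as in the definition, and take a lattice $L\supset IW$. Only finitely many non-maximal primes are associated to $W$ or contain $I$. None of them contains the annihilator of $F$, so we can choose $a$ in this annihilator outside all of them. Multiplication by $a$ is injective on $W/F$, whence $aW\cap F=0$. The ring $R/(I+aR)$ is finite, so $W/(L+aW)$ is finite. Thus $W/aW$ is finitely generated, and hence residually finite. This deals with the nonzero elements of $F$.

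If $x\notin F$, the support of $Rx$ contains infinitely many maximal ideals. Choose one, $\mm$, outside the support of $W/L$. Then $W_\mm$ is finitely generated over $R_\mm$, so $x\notin\mm^nW$ for some $n$ by Krull's intersection theorem. Finally $W/\mm^nW$ is finite, being minimax over a finite ring.
\end{proof}


\section{Critical submodules}\label{sec:crit}

In this section $M$ is any narrow $R$-module, and $N$ is a submodule. Say that a submodule $Y$ is \emph{accessible} from $N$ if $Y\cap\bar N\preceq N$. When $Y\supset N$, this means that $\Lambda(Y/N)$ is finite. If $Y$ is accessible, so is $Y+N$, and so is every $Y_1\preceq Y$. Define
$$\lambda(N)=\max\{\tau(Y)\mid Y\text{ accessible from }N\}.$$

Say that $Y$ is \emph{doubled} if there is a submodule $Y'$ of $M$ such that $Y/(Y\cap Y')$ and $Y'/(Y\cap Y')$ are isomorphic infinite artinian modules. Say that $N$ is \emph{critical} if some doubled submodule is accessible from $N$. For instance, in the $\Z$-module $\Z[1/p]^2$, the submodule $\Z\times\{0\}$ is critical and $\Z^2$ is not.

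\begin{lem}\label{approx}
If $Y$ is accessible from $N$, then every neighbourhood of $N$ contains a submodule $N'\sim Y$ such that $M/N'$ is artinian.
\end{lem}
\begin{proof}
Let $L$ be a lattice in $M$ and $U=N+Y+L$. Then $\Lambda(U/N)$ is finite. By Lemma \ref{rf}, $N$ is a limit of finite index submodules $U'$ of $U$. Each $U'$ is the increasing union of submodules obtained by adding finitely many generators to $U'\cap(Y+L)$, and these have the required properties.
\end{proof}

The next proof deforms a submodule inside a Matlis dual. This duality is used in \cite{Cor17} to count submodules.

\begin{lem}\label{cond}
If $N$ is critical, it lies in the perfect kernel of $\Sub_R(M)$.
\end{lem}
\begin{proof}
Let $Y$ be accessible and doubled, with companion $Y'$, and let $X=Y\cap Y'$. Shrinking $Y$ and $Y'$, we can suppose that $\tau(Y/X)=1$. For some branch $b\subset\hat R_\mm$, restriction to $Y/X\oplus Y'/X$ is then a surjection
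$$\pi=(\pi_1,\pi_2):X_b^\perp\to\kappa(b)^2,\qquad\text{with }\ker\pi_1=Y_b^\perp.$$
By Lemma \ref{approx}, it is enough to show that $N'$ has no countable neighbourhood whenever $N'\sim Y$ and $M/N'$ is artinian.

Let $L$ be a lattice in $N'$, and hence in $M$. Let $\xi_1,\dots,\xi_r$ generate $(M/N')^\vee\subset(M/L)^\vee$. Their images generate $Y_b^\perp$. So $\pi_1(\xi_i)=0$ for all $i$, and $\pi_2(\xi_i)\ne0$ for some $i$. Clearing denominators, choose $\eta\in(M/L)^\vee$ with image in $X_b^\perp$ such that $\pi_1(\eta)\ne0=\pi_2(\eta)$. Choose also $a\in\kappa(b)^*$ and elements $a_i\in\hat R_\mm$ reducing to $a\pi_2(\xi_i)$.

For $c\in\hat R_\mm$, let $N_c/L$ be the common kernel of the characters $\xi_i+ca_i\eta$. Then $\pi((N_c)_b^\perp)$ is the line spanned by $(ca\pi_1(\eta),1)$, so $N_c$ determines $c$ modulo $b$. Given a finite subset of $M$, there is $n$ such that $N_c$ and $N'$ agree on it for all $c\in\mm^n\hat R_\mm$. The image of this ideal in $\hat R_\mm/b$ is uncountable, and the lemma follows.
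\end{proof}

\begin{lem}\label{compare}
If $N$ is not critical, then for every submodule $X$ and every branch $b$, we have $X\preceq_bN$ or $N\preceq_bX$.
\end{lem}
\begin{proof}
Take a series $T_b(M)=E_0\supset\dots\supset E_k=N_b^\perp$ with simple factors. It suffices to show that $E_{i+1}$ is the only maximal submodule of $E_i$, for each $i<k$. Otherwise there is a surjection $\pi=(\pi_1,\pi_2):E_i\to\kappa(b)^2$ with $\ker\pi_1=E_{i+1}$.

Write $O=\hat R_\mm/b$, fix a lattice $L$ in $M$, and let $E$ be the inverse image of $E_i$ in $(M/L)^\vee$. The finitely generated $O$-module $\pi(E)$ spans $\kappa(b)^2$. So it contains $(cO)^2$ with finite index, for some $c\ne0$. Let $E'\subset E$ be the inverse image of $(cO)^2$. For $t=1,2$, let $Y_t/L$ be the annihilator of the kernel of $\pi_t$ on $E'$. These two kernels have sum $E'$, so both modules $Y_t/(Y_1\cap Y_2)$ have dual $O$. Thus $Y_1$ is doubled. Besides, $(Y_1)_b^\perp=E_{i+1}\supset N_b^\perp$, and $(Y_1)_{b'}^\perp=T_{b'}(M)$ for $b'\neq b$. So $Y_1\preceq N$, and $N$ is critical.
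\end{proof}

\begin{prop}\label{nbhd}
Suppose that $N$ is not critical. There are a lattice $N_0$ in $N$ and a neighbourhood $\Omega$ of $N$ in $\Sub_R(M)$ such that every $N'\in\Omega$ contains $N_0$, is accessible from $N$, is not critical, and satisfies
$$\ell'(M/N')\le\ell'(M/N),\qquad\lambda(N')\le\lambda(N).$$
If $N'\ne N$, one of these inequalities is strict. In particular, $N$ lies outside the perfect kernel of $\Sub_R(M)$.
\end{prop}
\begin{proof}
An artinian module has a least submodule of finite index. So we can choose the lattice $N_0$ large enough that $N/N_0$ has no nonzero finite quotient. Let $F\subset M\setminus N$ represent the finitely many nonzero elements of the socle of $\bar N/N$.

Fix a branch $b$ with $T_b(M)\ne0$. For $N_0\subset X\subset\bar N$, let $X(b)$ be the least submodule between $N_0$ and $\bar N$ such that $X\preceq_bX(b)$. It exists because $\bar N/N_0$ is artinian, and it is contained in $X$. By Lemma \ref{tau}, some submodule $Z$ satisfies $M\preceq_bZ$ and $T_{b'}(Z)=0$ for all $b'\ne b$. As $\bar N(b)\subset(Z\cap\bar N)+N_0$, we get $T_{b'}(\bar N(b))=0$ for $b'\neq b$.

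Set $C=\bar N(b)\cap N$. The artinian module $C/N(b)$ is annihilated by $T_b$ and by all the other $T_{b'}$, so it is finite. Let $C'/C$ be the socle of $\bar N(b)/C$, and let $F_b$ be a set of representatives of $C'\setminus C$ modulo $N(b)$. It is finite and disjoint from $N$.

Let $\Omega$ consist of the submodules that contain $N_0$ and avoid $F$ and all the $F_b$. Take $N'\in\Omega$, and set $X=N'\cap\bar N$. Suppose that $X\not\preceq_bN$. Then $N(b)\subset X(b)\subset\bar N(b)$ by Lemma \ref{compare}, and $X(b)\not\subset C$. Hence $X(b)$ meets $C'\setminus C$, and therefore meets $F_b$, a contradiction. So $X\preceq N$, that is, $N'$ is accessible from $N$.

As $N'\supset N_0$, we have $\ell'(M/N')\le\ell'(M/N_0)=\ell'(M/N)$ and $\bar N\subset\overline{N'}$. If $Y$ is accessible from $N'$, it follows that
\begin{equation}\label{acc}
Y\cap\bar N\preceq X\preceq N,
\end{equation}
so $Y$ is accessible from $N$. Thus $N'$ is not critical and $\lambda(N')\le\lambda(N)$.

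Suppose that both inequalities are equalities. Choose $Y$ accessible from $N'$ with $\tau(Y)=\lambda(N)$. As $Y+N$ is accessible from $N$, we have $N\preceq Y$, and hence $N\preceq X$ by (\ref{acc}). So $N/(N\cap N')$ is a finite quotient of $N/N_0$, and $N\subset N'$. The equality of reduced lengths now gives $N'\subset\bar N$. Since $N'$ avoids $F$, we get $N'=N$.

The last assertion follows by induction on $\ell'(M/N)+\lambda(N)$.
\end{proof}


\section{Ample subgroups}\label{sec:ample}

We return to the finitely generated $\Z Q$-module $M$. For subgroups $P,P'$ of $Q$, write $R=\Z P$ and $R'=\Z P'$. When necessary, we indicate the ring by writing $\ell_j^P$, $\ell'_P$, $\tau_P$, and so on. The torsion-free rank of an abelian group is denoted by $\rk$. We use the fact that the integral closure of a finitely generated domain in a finite extension of its fraction field is a finitely generated module over that domain.

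\begin{lem}\label{ample}
The following are equivalent:
\begin{itemize}
\item[(i)] $P$ is ample;
\item[(ii)] for every minimal prime $\pp$ in the support of $M$, either $\Z Q/\pp$ is a finitely generated $R$-module, or $\pp$ has dimension one and $R$ has infinite image in $\Z Q/\pp$;
\item[(iii)] $M$ is narrow over $R$.
\end{itemize}
\end{lem}
\begin{proof}
Each such domain $B=\Z Q/\pp$ embeds into $M$, and $M$ is an iterated extension of quotients of these domains. So we can suppose that $M=B$. Let $A$ be the image of $R$ in $B$, and let $\tilde A$ be its integral closure in $\kappa(\pp)$.

Assume (i). If $A$ is finite, so is $B$. Otherwise $B$ has finite rank over $A$, so $\delta_P(\pp)$ is finite and $\dim A=\dim B$. Suppose that this dimension is at least two. Take a lattice $L$ in $B$ and a nonzero $c\in A$ with $cL\subset\tilde A$. For $x\in B$, there is an ideal $J$ of finite index in $A$ with $Jcx\subset\tilde A$. No height one prime of $\tilde A$ contains $J$, so $cx\in\tilde A$ by normality. Thus $B\subset c^{-1}\tilde A$, which proves (ii).

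Assume the second alternative of (ii). Then $\delta_P(\pp)$ is finite, and $B\subset\tilde A[1/c]$ for some nonzero $c\in A$. Every element of $\tilde A[1/c]/\tilde A$ is killed by a power of $c$, and only finitely many are killed by $c$. So this module is artinian, and $B$ is narrow. The remaining implications are clear.
\end{proof}

In particular, subgroups of finite index are ample, and so is every subgroup containing an ample one. We extend the notation $\delta_P$ to prime ideals of $R'$, for $P'\supset P$.

\begin{lem}\label{degree}
Let $P\subset P'$ be ample, and let $V$ be a subquotient of the $R'$-module $M$. For $j\ge1$,
$$\ell_j^P(V)=\sum_{\qq'}\delta_P(\qq')\,\ell_{\qq'}(V),$$
where $\qq'$ ranges over the $j$-dimensional primes of $R'$ associated to $V$. In particular $\ell_j^{P'}(V)\le\ell_j^P(V)$, and for an $R'$-submodule $N$ of $M$, the module $N^+$ is the same over $R$ and over $R'$.
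\end{lem}
\begin{proof}
If $\qq'$ is associated to $V$, then $R'/\qq'$ is minimax over $R$. As above, $\delta_P(\qq')$ is finite and $\qq'\cap R$ has the same dimension as $\qq'$.

Let $\qq$ be a non-maximal prime of $R$. The module $\Lambda(V_\qq)$ consists of the elements killed by a power of $\qq$, and is a module of finite length over $R'\otimes_RR_\qq$. It is therefore the direct sum of its localizations at the primes $\qq'$ above $\qq$. These localizations are the modules $\Lambda(V_{\qq'})$. Taking lengths over $R_\qq$ gives the formula.

Consequently, having dimension $\le1$ means the same over both rings. Since $N^+$, computed over $R$, is stable under $R'$, the last assertion follows.
\end{proof}

Let $\bar P$ be the group of $q\in Q$ such that $q$ and $q^{-1}$ are integral over $R$ in $\Z Q/\textnormal{Ann}(M)$. It contains $P$. The next lemma says that any increase in the rank of $\bar P$ is paid for by a decrease of $\lambda$. As in the work of Bieri and Strebel \cite{BS}, we detect infinite generation by valuations.

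\begin{lem}\label{trade}
Let $P\subset P'$ be ample, and let $N$ be an $R'$-submodule of $M$ which is not critical over $R$. Then $N$ is not critical over $R'$, and
$$\lambda_{P'}(N)+\rk(\overline{P'}/\bar P)\le\lambda_P(N).$$
\end{lem}
\begin{proof}
By Proposition \ref{nbhd}, $N$ has a countable neighbourhood in $\Sub_R(M)$, and hence in the subspace $\Sub_{R'}(M)$. So the first assertion follows from Lemma \ref{cond}.

Let $r=\rk(\overline{P'}/\bar P)$. We construct groups $\overline{P'}=A_r\supset\dots\supset A_0\supset\bar P$ with $\rk(A_i/\bar P)=i$. Given $A_i$ with $i\ge1$, choose $q_i\in A_i$ not integral over $R$. It remains non-integral modulo some minimal prime $\pp$ of the support of $M$. The integral closure of $R$ in $\kappa(\pp)$ is a normal noetherian domain with fraction field $\kappa(\pp)$. So some discrete valuation $v_i$ is nonnegative on it and negative at $q_i$. Then $v_i$ vanishes on $\bar P$, and we set $A_{i-1}=A_i\cap\ker v_i$. Note that $v_i$ is nonnegative on $R[q_1,\dots,q_{i-1}]$.

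Let $L_0$ be a finitely generated $R$-submodule generating $M$ over $\Z Q$, and let $L_i=R[q_1,\dots,q_i]L_0$. If $L_i/L_{i-1}$ were finitely generated over $R$, then $L_i$ would be finitely generated over $R[q_1,\dots,q_{i-1}]$. A monic polynomial in $q_i$ over this ring would kill $L_i$, and hence $M$, contradicting $v_i(q_i)<0$. Therefore the module $L'=\Z[\overline{P'}]L_0$ satisfies $\tau_P(L')\ge r$. On the other hand, it is finitely generated over $R'$.

By Lemma \ref{approx}, there are $R'$-submodules $U$ arbitrarily close to $N$ such that $\tau_{P'}(U)=\lambda_{P'}(N)$ and $M/U$ is artinian over $R'$. By Proposition \ref{nbhd}, we can suppose that $U$ is accessible from $N$ over $R$. The module $U\cap L'$ has finite index in $L'$. Since $\tau_P\ge\tau_{P'}$ by Lemma \ref{tau}, we obtain
$$\lambda_P(N)\ge\tau_P(U)=\tau_P(U\cap L')+\tau_P(U/(U\cap L'))\ge r+\tau_{P'}(U).\qedhere$$
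\end{proof}


\section{Rank of a subgroup}\label{sec:point}

Let $H$ be a subgroup of $G$, with image $P$ and $N=H\cap M$. We write $P',N'$ for the corresponding data of a subgroup $H'$. Fix a finitely generated subgroup $H_*\subset H$ with image $P$. As $P$ is finitely presented, $N_*=H_*\cap M$ is a finitely generated $R$-module. The map
\begin{equation}\label{embed}
N'\mapsto H_*N'
\end{equation}
is a continuous injection from the clopen set $\{N'\in\Sub_R(M)\mid N'\supset N_*\}$ to $\Sub(G)$. It sends $N$ to $H$, and $H_*N'\cap M=N'$.

Until the proof of Theorem \ref{main}, suppose that $P$ is ample.

\begin{lem}\label{hull}
Consider the subgroups $K\supset H$ such that $K\cap M=N^+$ and such that $\ell''(M/N^+)$ has the same value over the image of $K$ as over $P$. They are exactly the subgroups between $HN^+$ and a certain subgroup $H^\circ$.

If $H'\supset H_*$ satisfies $N'^+=N^+$ and $\ell''_{P'}(M/N')=\ell''_P(M/N)$, then $H'^\circ=H^\circ$.
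\end{lem}
\begin{proof}
Let $C$ be the normalizer of $HN^+$, with image $\tilde P$ in $Q$. An element of $C\cap M$ is fixed by $P$ modulo $N^+$, so it generates a submodule of $M/N^+$ of dimension $\le1$. Hence $C\cap M=N^+$. Conversely, if $K\supset H$ and $K\cap M=N^+$, then $K/N^+$ is abelian, so $K\subset C$.

By Lemma \ref{degree}, the condition on $\ell''$ means the following: for each prime $\qq$ of $\Z\tilde P$ associated to $M/N^+$, the image of $K$ in $\kappa(\qq)$ lies in the subfield generated by $P$. The elements of $C$ with this property form the required subgroup $H^\circ$.

In the second statement, $H'^\circ$ contains $H_*N^+\supset H$ and satisfies the conditions above, so $H'^\circ\subset H^\circ$. Thus $H^\circ$ contains $H'$, and the reverse inclusion follows in the same way.
\end{proof}

Let $P^\circ$ be the image of $H^\circ$ in $Q$. Define
$$\rho(H)=\rk\big((P^\circ\cap\bar P)/P\big),\qquad w(H)=\ell'(M/N)+\lambda(N)+\rho(H).$$

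If $W$ is a narrow $R$-module of dimension $\le1$, let $\eps_P(W)$ be the largest number of infinite factors with trivial $P$-action in a finite series of submodules of $W$. It is at most $\ell_1(W)+\tau(W)$, since this sum is additive and vanishes only on finite modules. By Schreier refinement, $\eps_P$ is additive. Define
$$\eps(H)=\eps_P(N^+/N_0),$$
where $N_0$ is any lattice in $N$. A minimax abelian group of finite exponent is finite, so $\eps(H)=0$ if $M$ is torsion.

In the next statement we agree that $\CB(H)=\infty$ on the perfect kernel.

\begin{prop}\label{lower}
We have $\CB(H)\ge w(H)$.
\end{prop}
\begin{proof}
Apply Proposition \ref{length}(b) to a lattice in $M/N$. By (\ref{embed}), we get $\CB(H)\ge\ell'(M/N)$. This is enough unless $w(H)$ is a successor $\beta+1$. In that case we construct subgroups $H_n\ne H$, with ample image and $w(H_n)\ge\beta$, which converge to $H$. Induction on $\alpha$ then shows that $w(H)\ge\alpha$ implies $\CB(H)\ge\alpha$.

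\begin{itemize}
\item First case: $\ell_1(M/N)>0$. Choose $U\supset N$ accessible from $N$, with $\tau(U)=\lambda(N)$ and $M/U$ artinian. Then $W=U/N$ contains a submodule $Rx\simeq R/\qq$, with $\qq$ prime of dimension one. Define $K$ by $K/Rx=\Lambda(W/Rx)$. By Lemma \ref{rf}, $K$ has a decreasing sequence of finite index submodules $N_n/N$ with zero intersection. By Proposition \ref{length}(a),
$$\ell'(M/N_n)+1=\ell'(M/N).$$
As $\Lambda(W/K)=0$, the module $\Lambda(U/N_n)$ is finite, so $\lambda(N_n)\ge\tau(U)=\lambda(N)$. Take $H_n=H_*N_n$. Since $N_n^+=N^+$, Lemma \ref{hull} gives $\rho(H_n)=\rho(H)$.

\item Second case: $\ell_1(M/N)=0$ and $\lambda(N)>0$. Then $\bar N=N^+\sim M$, so $\lambda(N)=\tau(N)$. By Lemma \ref{tau}, there is $Y$ with $N_*\subset Y\subset N$ such that $N/Y$ is artinian and $\tau(Y)=\tau(N)-1$. Write $N$ as an increasing union of submodules $N_n\supset Y$ with $N_n/Y$ finite. Then $N_n\ne N$, $\ell'(M/N_n)=\ell'(M/N)$, and $\lambda(N_n)\ge\tau(N_n)=\lambda(N)-1$. Take $H_n=H_*N_n$. Again $\rho(H_n)=\rho(H)$.

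\item Third case: $\ell_1(M/N)=\lambda(N)=0$ and $\rho(H)>0$. Then $N$ is a finitely generated $R$-module, so $H$ is finitely generated; moreover $N^+/N$ is artinian. Choose $g\in H^\circ$ whose image $q$ lies in $\bar P$ and has infinite order modulo $P$. Set $K=\langle H,g\rangle$. The module $K\cap M$ is finitely generated over $R[q^{\pm1}]$, and hence over $R$. As it lies in $N^+$, the module $(K\cap M)/N$ is finite. Let $J$ be its annihilator in $R$.

The group $N_1=J(K\cap M)$ lies in $N$, is normal in $K$, and has finite index in $K\cap M$. So $K/N_1$ is finitely generated with finite derived subgroup, and its centre has finite index. Choose $s\ge1$ with $g^s$ central modulo $N_1$, and take $H_n=H\langle g^{sn}\rangle$. Then $H_n\cap M=N$ and $H_n\to H$. By Lemma \ref{hull}, the value of $\ell''(M/N)$ is unchanged and $H_n^\circ=H^\circ$. Hence $\rho(H_n)\ge\rho(H)-1$.\qedhere
\end{itemize}
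\end{proof}

\begin{prop}\label{upper}
Suppose that $N$ is not critical. For every $H'\ne H$ close enough to $H$, the group $P'$ is ample, $N'$ is not critical over $R'$, and
$$w(H')+\eps(H')<w(H)+\eps(H).$$
\end{prop}
\begin{proof}
Take $N_0$ and $\Omega$ from Proposition \ref{nbhd}. We can suppose that $H'\supset H_*$ and $N'\in\Omega$. Then $P'\supset P$ is ample, and $N'$ is not critical over $R'$ by Lemma \ref{trade}. We have
$$\ell''_{P'}(M/N')\le\ell''_P(M/N')\le\ell''_P(M/N_0)=\ell''_P(M/N).$$
These ordinals are not successors, so we are done if one of the inequalities is strict. Suppose that both are equalities. Then $N'/N_0$ has dimension $\le1$, so $N'^+=N^+$, and $H'^\circ=H^\circ$ by Lemma \ref{hull}. Hence
$$\rho(H')+\rk(P'/P)\le\rho(H)+\rk(\overline{P'}/\bar P).$$
Combining this with Lemmas \ref{degree} and \ref{trade} and Proposition \ref{nbhd}, we get
$$w(H')+\rk(P'/P)\le\ell'_P(M/N')+\lambda_P(N')+\rho(H)\le w(H),$$
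where the last inequality is strict if $N'\ne N$. Moreover, if $N_0'\supset N_0$ is a lattice in the $R'$-module $N'$, then
\begin{equation}\label{epsineq}
\eps(H')=\eps_{P'}(N^+/N_0')\le\eps_P(N^+/N_0')\le\eps(H).
\end{equation}

It remains to deal with the subgroups $H'\supset H$ for which $N'=N$ and $P'/P$ is finite. There are finitely many possibilities for $P'$, so fix one. Set $V=M/N$, and consider the modules of fixed points $V^{P'}\subset V^P\subset N^+/N$. They are minimax abelian groups.

Suppose that $D=V^P/V^{P'}$ is infinite, so that $\eps_P(D)\ge1$. The sum of the elements of $P'/P$ kills $D$. So every subquotient of $D$ with trivial $P'$-action has finite exponent, and $\eps_{P'}(D)=0$. By additivity, the first inequality in (\ref{epsineq}) is strict, and we are done.

Suppose that $D$ is finite. Let $H'$ and $H''$ be two of the subgroups under consideration. Lifts of $q\in P'$ to $H'$ and to $H''$ both centralize $H/N$, so modulo $N$ they differ by an element of $V^P$. This defines a cocycle in $Z^1(P'/P,V^P)$, which together with $H'$ determines $H''$. The group of coboundaries is isomorphic to $D$, and $H^1(P'/P,V^P)$ has finite exponent. So the minimax group $Z^1(P'/P,V^P)$ has finite exponent, and is finite. Thus only finitely many subgroups remain, and we exclude them by shrinking the neighbourhood.
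\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isolated point $L$ of $\Sub_R(M)$ is finitely generated, and some finite set of nonzero elements of $M/L$ meets all its nonzero submodules. So $M/L$ has a finite essential socle and is artinian, and $M$ is minimax; this observation is in \cite[Corollary~3.4]{Cor17}. Hence, if $P$ is not ample, $\Sub_R(M)$ is perfect, and $H$ lies in the perfect kernel by (\ref{embed}). The same conclusion holds if $P$ is ample and $N$ is critical, by Lemma \ref{cond}.

For the remaining subgroups, Proposition \ref{upper} gives $\CB(H)\le w(H)+\eps(H)$ by transfinite induction, and Proposition \ref{lower} gives $\CB(H)\ge w(H)$.
\end{proof}


\section{Rank of the space}\label{sec:space}

The extension of $Q$ by $M$ need not split, so we cannot always take $N=0$. The following lemma shows that the loss is bounded. Let $Q$ be generated by $r$ elements.

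\begin{lem}\label{large}
Let $\pp$ be a prime of dimension $j\ge1$ in the support of $M$. Let $P$ be ample, and of finite index if $j=1$. If $\delta_P(\pp)>r^2$, then some subgroup $H$ outside the perfect kernel satisfies
$$\CB(H)\ge\omega^{j-1}\cdot(\delta_P(\pp)-r^2).$$
In particular, if $\pp$ contains a prime number, then $\CB(\Sub(G))\ge\omega^j$.
\end{lem}
\begin{proof}
The group $P$ has a presentation with at most $r$ generators and $r^2$ relators. Lifting the generators gives a subgroup $H_*$ such that $N_*$ is generated over $R$ by $r^2$ elements. If $j=1$, set $N=N_*$; it is not critical since $M$ is finitely generated over $R$. If $j\ge2$, let $N$ be the sum of $N_*$ and of a lattice in $\{0\}^+$. Then $\bar N\supset\{0\}^+\sim M$, so every submodule accessible from $N$ is finitely generated. Again $N$ is not critical.

Take $H=H_*N$ and $\qq=\pp\cap R$. The module $(M/\pp M)_\qq$ is a nonzero vector space over $(\Z Q/\pp)_\qq=\kappa(\pp)$, so its dimension over $\kappa(\qq)$ is at least $\delta_P(\pp)$. Since $N_\qq$ is generated by $r^2$ elements,
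$$\ell_\qq(M/(N+\pp M))\ge\delta_P(\pp)-r^2.$$
The first assertion now follows from Theorem \ref{main}.

If $\pp$ contains the prime number $p$, then $\kappa(\pp)$ is an imperfect field. The group $P$ of $p^s$-th powers in $Q$ maps into $\kappa(\pp)^{p^s}$, so $\delta_P(\pp)\ge p^s$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Suppose that $M$ is minimax over $\Z$. Then $\ell''$ vanishes on all its subquotients. By Lemmas \ref{tau} and \ref{degree}, $\ell_1^P(M)$ and $\tau_P(M)$ are at most their values for $P=\{1\}$. So $w+\eps$ is bounded by an integer, and the rank of $\Sub(G)$ is finite.

Suppose that $M$ is not minimax over $\Z$, so that $d\ge1$. By Theorem \ref{main} and Lemma \ref{degree}, every $H$ outside the perfect kernel satisfies
\begin{equation}\label{bound}
\CB(H)<\ell'_P(M)+\omega\le\omega^d.
\end{equation}
If $d=1$, then by Lemma \ref{ample} some one-dimensional prime in the support contains a prime number. Its degrees are unbounded, and the rank is $\omega$ by Lemma \ref{large}.

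Let $d\ge2$. If the degrees in the statement are unbounded, the rank is $\omega^d$ by Lemma \ref{large}. As seen there, this happens if a $d$-dimensional prime in the support contains a prime number.

Suppose that the degrees are bounded by $c$. Then $\ell_d^P(M)\le c\,\ell_d^Q(M)$ for all ample $P$, and by (\ref{bound}) the rank is at most $\omega^{d-1}\cdot(c\,\ell_d^Q(M)+1)<\omega^d$. Take a $d$-dimensional prime $\pp$ in the support. The domain $\Z Q/\pp$ has characteristic zero, and some prime number $p$ is not invertible in it. A minimal prime over $\pp+(p)$ has dimension $d-1$. So the rank is at least $\omega^{d-1}$, by Lemma \ref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In the first two cases, $Q=\Z^k$ and $M$ is a nonzero torsion-free $\Z Q$-module (by the Magnus embedding in the second case). So $d=k+1$, the ample subgroups are those of finite index, and $\delta_P(0)=[Q:P]$. Over these subgroups $M$ is finitely generated, so no submodule is critical.

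In the third case, $Q$ is generated by the units $x_i$ and $1+x_i$, and again $d=k+1$. Let $P_n$ be generated by $x_1^n(1+x_1)$ and by all $x_i$, $1+x_i$ with $i\ge2$. For $n\ge1$, the module $M$ is finitely generated over $\Z P_n$, and the corresponding degree is $n+1$.
\end{proof}

To obtain the other ordinals, let $Q$ be free abelian with basis $x_1,\dots,x_k$. For $1\le j\le k$, set
$$f_j=2(x_1+\dots+x_j)-3,\qquad \pp_j=(f_j,x_{j+1}-1,\dots,x_k-1).$$
Then $B_j=\Z Q/\pp_j$ is a domain of dimension $j$.

\begin{lem}\label{rigid}
If $B_k$ is finitely generated over $\Z P$, then $P$ has finite index in $Q$. If $P$ has finite index, then $\delta_P(\pp_j)=1$ for all $j$.
\end{lem}
\begin{proof}
Suppose that $P$ has infinite index. Take a homomorphism $\chi:Q\to\Z$ vanishing on $P$ and an element $q$ with $\chi(q)>0$, and grade $\Z Q$ by $\chi$. An integral equation for $q$ over $\Z P$ in $B_k$ is a multiple of $f_k$ whose top component is a power of $q$. So the top component of $f_k$ is a unit of $\Z Q$. This is impossible, as no coefficient of $f_k$ is $\pm1$.

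Suppose that $P$ has finite index. Consider an embedding of $\kappa(\pp_j)$ into its algebraic closure that fixes the image of $P$. It multiplies each $x_i$ by a root of unity $\zeta_i$, and the relation $f_j=0$ gives $\sum_{i\le j}(\zeta_i-1)x_i=0$. But $x_1,\dots,x_j$ are linearly independent over $\overline{\Q}$, being the coordinates on an affine hyperplane that misses the origin. So the embedding is the identity. As the characteristic is zero, the degree is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
The rank is nonzero because $G$ is isolated in $\Sub(G)$, and it is less than $\omega^\omega$ by Theorem \ref{space}. The group $\Z^n$ gives the rank $n+1$ (apply Theorem \ref{main} with $M=0$). The group $(\Z/2\Z)\wr\Z^e$ gives the rank $\omega^e$ for $e\ge1$, by Theorem \ref{space}. Every other nonzero ordinal below $\omega^\omega$ can be written
$$\alpha=\beta+\omega^e,\qquad\beta=\sum_{e<j\le k}\omega^{j-1}\cdot a_j,$$
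with $k\ge2$, $0\le e<k$ and $a_k>0$. Take $G=M\rtimes Q$, where
$$M=C\oplus\bigoplus_{e<j\le k}B_j^{a_j}.$$
Here $C=0$ if $e=0$, and $C=\Z Q/(2,x_{e+1}-1,\dots,x_k-1)$ otherwise. By Lemmas \ref{ample} and \ref{rigid}, the ample subgroups are those of finite index. So $H$ lies outside the perfect kernel exactly when $P$ has finite index, and then $\lambda(N)=\rho(H)=0$.

Suppose that $e\ge1$. By Lemmas \ref{degree} and \ref{rigid},
$$\ell'_P(M)=\beta+\omega^{e-1}\cdot\ell_e^P(C),$$
and $\ell_e^P(C)$ is unbounded as $P$ varies. By Theorem \ref{main}, every subgroup outside the perfect kernel has rank less than $\ell'_P(M)+\omega\le\alpha$. The subgroups $H=P$ have ranks cofinal in $\alpha$. So the space has rank $\alpha$.

Suppose that $e=0$. Then $\ell'_P(M)=\beta$, and $\{0\}^+=B_1^{a_1}$. If $N\not\subset B_1^{a_1}$, then $\ell''(M/N)<\ell''(M)$, so $\CB(H)<\beta$. Otherwise $N^+=B_1^{a_1}$. Now $P$ contains $x_1^n$ for some $n\ge1$, and this element acts on $B_1$ as $(-3/2)^n$. So subquotients of $N^+$ with trivial $P$-action have finite exponent, and $\eps(H)=0$. Thus $\CB(H)=\ell'(M/N)\le\beta$, with equality for $H=P$. The space has rank $\beta+1=\alpha$.
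\end{proof}


\section{Comments on the finite term}\label{sec:comments}

Both bounds on the integer $n$ in Theorem \ref{main} are attained. Let $G$ be infinite cyclic or infinite dihedral, with $M=\Z$ of index one or two respectively, and let $H=\{1\}$. In both cases $w(H)=\eps(H)=1$. In the cyclic group, $\CB(H)=1$. In the dihedral group, $H$ is a limit of subgroups of order two, none of which is isolated, so $\CB(H)=2$. We do not have a formula for $n$ valid in all cases.

The term $\eps$ was needed in the proof of Proposition \ref{upper} only when $V^P/V^{P'}$ is infinite. If this never happens in $G$, the same proof gives $\CB(H)=w(H)$ for all $H$ outside the perfect kernel.

For example, let $a,b$ be coprime positive integers with $ab>1$, and let $G=\Z[1/ab]\rtimes\Z$, where the generator acts by $a/b$. If $P$ is trivial, so is every $P'$ with $P'/P$ finite. If $P$ is not trivial, then $V^P$ is finite. Hence the previous paragraph applies. Over $\Z$, every $T_{b'}(M)$ has length at most one, and $\tau(M)$ is the number $s$ of primes dividing $ab$. Over a nontrivial $P$, the module $M$ is finitely generated. So no submodule is critical, and the largest value of $w$ is $w(\{1\})=1+s$. Thus $\Sub(G)$ is countable, of rank $s+2$.

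\end{document}
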